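\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Invariant sets of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A necessary and sufficient condition is obtained for a stochastic Volterra equation with completely monotone kernel, continuous coefficients and non-degenerate noise in a domain to have a solution in the closure of that domain. For singular kernels the set has to be convex, and no drift can compensate for its curvature. As a consequence, non-degenerate affine Volterra processes with singular kernels exist only on the canonical state spaces, and the rough Wishart equation has no solution. Furthermore, for Hurst index $H<1/2$, inward drift and diffusion coefficient $x^\gamma$, the boundary of the half-line is attained if and only if $\gamma<1/(2H+1)$.
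\end{abstract}

\maketitle

\section{Introduction}

Many stochastic models make sense only on a prescribed state space: variances are nonnegative, covariance matrices are positive semidefinite, and frequencies lie in a simplex. For stochastic differential equations (SDEs) it is well understood which closed sets can serve this purpose. The criterion goes back to Nagumo in the deterministic case. It compares the drift with the curvature of the boundary in the directions of the noise, see \cite{ABI} and the references therein. In dimension one, Feller's test then decides whether the boundary is reached.

This paper studies both questions for the stochastic Volterra equation (SVE)
\begin{equation}\label{eq:SVE}
  X_t=x_0+\int_0^t K(t-s)\mu(X_s)\dd s+\int_0^t K(t-s)\sigma(X_s)\dd B_s,\quad t\in[0,T].
\end{equation}
The main example is the singular kernel $K(t)=t^{H-1/2}/\Gamma(H+1/2)$, $H\in(0,1/2)$, of rough volatility theory, for which neither a generator on the state space nor It\^o's formula for $X$ is available.

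Sufficient conditions for invariance were found by Abi Jaber, Larsson and Pulido~\cite{ALP} for the orthant and in \cite{ACPPS} for the ball. The most general ones are due to Alfonsi~\cite{Alfonsi} and to Abi Jaber, Alfonsi and Szulda~\cite{AAS}, who treat convex sets. To our knowledge, no characterization has been available. In particular, it has been open which state spaces carry affine Volterra processes. Classical affine diffusions live on the canonical spaces $\R_+^n\times\R^{d-n}$ \cite{DFS}, but also on curved sets such as the cone of positive semidefinite matrices \cite{Bru,CFMT,SV}. For equations with memory, invariance of this cone was recently left aside in \cite{GKOS}. The Volterra Wishart processes of \cite{CT} avoid the question: they are squares of Gaussian processes and are not defined by an equation of the form~\eqref{eq:SVE}. As for boundary attainment, Bondi and Pulido~\cite{BP} developed a Feller test for nonsingular kernels. For the rough square-root process an atom at zero was recently established using its affine structure, see \cite{FGW} and the references therein.

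The first result below solves the invariance problem for all completely monotone kernels with the usual integrability, and for continuous coefficients. If the noise is non-degenerate inside the set, we determine exactly when a solution with a given starting point and time horizon exists. No regularity of the boundary is required. For convex sets and arbitrary starting points, non-degeneracy is not needed either. Singular kernels turn out to be very restrictive. The set must be convex, and the drift and the noise must each preserve it separately. If the coordinates have different Hurst indices, the set must be a product. We deduce that non-degenerate rough affine processes exist only on the canonical state spaces, and that the rough Wishart equation has no solution, however large the drift and however short the horizon.

The second result gives the critical exponent for boundary attainment. If $\sigma(x)=x^\gamma$ and $\mu(0)\ge0$, every nonnegative solution with $x_0>0$ has an atom at zero at each positive time when $\gamma<1/(2H+1)$, and never reaches zero when $\gamma\ge1/(2H+1)$. In contrast to the case $H=1/2$, the size of the drift is irrelevant even at the critical exponent. The same exponent appears in the theory of pathwise uniqueness \cite{MS,XZ}. Since pathwise uniqueness fails for the rough square-root process \cite{Neuman,Huber}, we work with arbitrary weak solutions throughout.

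The approach has parallels with the treatment of mean-field SVEs by Pr\"omel and Scheffels~\cite{PS}. They freeze the measure argument of the equation. For regular kernels they write the solution as a semimartingale and convert the stochastic memory term into a Lebesgue integral over the past. For singular kernels they compare processes driven by the same noise at one fixed terminal time. Here the role of the law is played by a weighted occupation measure of the solution's own past, whose barycentre attracts the solution like a mean field. Freezing this barycentre yields the sufficient condition. Steering it to the least favourable position, and then estimating at a fixed terminal time, shows that the condition is necessary.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:main} states the results, and Section~\ref{sec:aux} collects tools for stochastic convolutions. Invariance, affine state spaces and boundary attainment are treated in Sections~\ref{sec:inv}, \ref{sec:affine} and~\ref{sec:attain}.

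\section{Main results: invariance and boundary attainment}\label{sec:main}

Fix $T\in(0,\infty)$, a closed set $E\subset\R^d$ and $x_0\in E$. An \textit{$E$-valued solution} of \eqref{eq:SVE} consists of a filtered probability space satisfying the usual conditions, an $m$-dimensional Brownian motion $B$, and a continuous adapted $E$-valued process $(X_t)_{t\in[0,T]}$ satisfying \eqref{eq:SVE}. We put $a:=\sigma\sigma^\top$. The symmetric $d\times d$ matrices are denoted by $\Sym^d$, the positive semidefinite ones by $\Sym^d_+$, and the associated order by $\preceq$. Convolution on $[0,\infty)$ is denoted by $*$, and $\lesssim$ is an inequality up to a constant factor.

\begin{assumption}\label{ass:basic}
  The kernel and the coefficients satisfy:
  \begin{enumerate}
    \item[(i)] $K\colon(0,\infty)\to(0,\infty)$ is completely monotone, and $K\in L^{2+\epsilon}(0,T)$ for some $\epsilon>0$;
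    \item[(ii)] $\mu\colon E\to\R^d$ and $\sigma\colon E\to\R^{d\times m}$ are continuous and of at most linear growth.
  \end{enumerate}
\end{assumption}

Let $\kappa:=K(0+)\in(0,\infty]$. By \cite[Theorem~5.5.4]{GLS} there is a locally integrable, completely monotone function $\ell\ge0$ such that
\begin{equation}\label{eq:L}
  K*L=1\quad\text{for the measure}\quad L(\mathrm{d}t):=\kappa^{-1}\delta_0(\mathrm{d}t)+\ell(t)\dd t .
\end{equation}
Note that $\kappa=\infty$ forces $\ell(0+)=\infty$. The fractional kernel $K_\alpha(t):=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha=H+\frac12\in(\frac12,1)$ has $\kappa=\infty$ and $\ell(t)=t^{-\alpha}/\Gamma(1-\alpha)$. For $K_1\equiv1$ we have $\kappa=1$ and $\ell=0$.

\subsection{Invariance of closed sets}

For $x\in E$, the second order normal cone $\cN_E(x)$ is the set of all $(p,A)\in\R^d\times\Sym^d$ such that
\begin{equation*}
  \langle p,y-x\rangle+\tfrac12\langle A(y-x),y-x\rangle\le o(|y-x|^2)\quad\text{as }E\ni y\to x .
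\end{equation*}
It contains $(\nabla f(x),\nabla^2f(x))$ whenever a $C^2$ function $f$ has a local maximum relative to $E$ at~$x$. If $E$ is convex and $(p,A)\in\cN_E(x)$, then
\begin{equation}\label{eq:convexnormal}
  \langle p,y-x\rangle\le0\quad\text{for all }y\in E,\qquad\text{and hence}\quad(p,0)\in\cN_E(x).
\end{equation}
The boundary condition involves the modified drift
\begin{equation*}
  \bar\mu(x):=\mu(x)+\ell(T)(x_0-x).
\end{equation*}

\begin{condition}\label{cond}
  If $\kappa<\infty$, then for all $x,y\in E$, all $(p,A)\in\cN_E(x)$ and all finite $r\in[0,\ell(0+)-\ell(T)]$,
  \begin{equation}\label{eq:bounded}
    \frac\kappa2\tr\big(a(x)A\big)+\big\langle p,\bar\mu(x)+r(y-x)\big\rangle\le0 .
  \end{equation}
  If $\kappa=\infty$, then $E$ is convex and, for all $x\in E$ and $(p,A)\in\cN_E(x)$,
  \begin{equation}\label{eq:singular}
    \tr\big(a(x)A\big)\le0\qquad\text{and}\qquad\langle p,\bar\mu(x)\rangle\le0 .
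  \end{equation}
\end{condition}

For the necessity of this condition we need the noise to be non-degenerate inside $E$. It may degenerate in any way at the boundary.

\begin{assumption}\label{ass:elliptic}
  The set $E$ is the closure of a connected open set $D$ with $x_0\in D$, and $a(x)$ is positive definite for all $x\in D$.
\end{assumption}

\begin{theorem}[Volterra invariance]\label{thm:invariance}
  Suppose Assumption~\ref{ass:basic}.
  \begin{enumerate}
    \item[(i)] If Condition~\ref{cond} holds, then \eqref{eq:SVE} has an $E$-valued solution.
    \item[(ii)] If Assumption~\ref{ass:elliptic} holds and \eqref{eq:SVE} has an $E$-valued solution, then Condition~\ref{cond} holds.
  \end{enumerate}
\end{theorem}

Assumption~\ref{ass:elliptic} cannot simply be omitted in (ii), since every set is invariant when $\mu=0$ and $\sigma=0$. It is not needed for convex sets if all starting points are considered.

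\begin{corollary}\label{cor:convex}
  Suppose Assumption~\ref{ass:basic} and let $E$ be convex. Then \eqref{eq:SVE} has an $E$-valued solution for every $x_0\in E$ if and only if
  \begin{equation*}
    \frac\kappa2\tr\big(a(x)A\big)+\langle p,\mu(x)\rangle\le0\quad\text{for all }x\in E,\ (p,A)\in\cN_E(x).
  \end{equation*}
  For $\kappa=\infty$ this means that $\tr(a(x)A)\le0$ and $\langle p,\mu(x)\rangle\le0$.
\end{corollary}

\begin{remark}
  The sufficiency in Corollary~\ref{cor:convex} is essentially the result of \cite{Alfonsi,AAS}. On the half-line, the term $\ell(T)x_0$ appears in the sufficient conditions of \cite{ER,AE}. The new parts are the converse statements and the sufficiency of the exact condition on general closed sets.
\end{remark}

Multivariate models often assign different Hurst indices to different coordinates. Write $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$, and denote the corresponding blocks by $x^i$, $\mu^i$ and $a^{ii}$.

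\begin{theorem}\label{thm:product}
  Let $K=\diag(K_{\alpha_1}I_{d_1},\dots,K_{\alpha_N}I_{d_N})$ with $1\ge\alpha_1>\dots>\alpha_N>\frac12$, and suppose Assumption~\ref{ass:basic}(ii) and Assumption~\ref{ass:elliptic}. Then \eqref{eq:SVE} has an $E$-valued solution if and only if the following two statements hold:
  \begin{enumerate}
    \item[(i)] $E=E_1\times\dots\times E_N$ with closed sets $E_i\subset\R^{d_i}$, and $E_i$ is convex if $\alpha_i<1$;
    \item[(ii)] for all $i$, $x\in E$ and $(p,A)\in\cN_{E_i}(x^i)$,
    \begin{align*}
      &\tfrac12\tr(a^{ii}(x)A)+\langle p,\mu^i(x)\rangle\le0&&\text{if }\alpha_i=1,\\
      &\tr(a^{ii}(x)A)\le0\quad\text{and}\quad\Big\langle p,\mu^i(x)+\frac{x_0^i-x^i}{\Gamma(1-\alpha_i)T^{\alpha_i}}\Big\rangle\le0&&\text{if }\alpha_i<1 .
    \end{align*}
  \end{enumerate}
\end{theorem}

\subsection{State spaces of affine Volterra processes}

We return to scalar kernels. Following \cite{ALP}, equation \eqref{eq:SVE} is called affine if $\mu$ and $a$ are restrictions of affine maps on $\R^d$. Every state space of such an equation is contained in $\{x\colon a(x)\succeq0\}$, so we take this set as $E$.

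\begin{theorem}\label{thm:affine}
  Suppose Assumption~\ref{ass:basic} with $\kappa=\infty$. Let $\mu$ and $a$ be affine, $E=\{x\colon a(x)\succeq0\}$, and $a(x_0)$ be positive definite. Then \eqref{eq:SVE} has an $E$-valued solution if and only if, in suitable affine coordinates, $E=\R_+^n\times\R^{d-n}$ for some $0\le n\le d$ and
  \begin{equation}\label{eq:admissible}
    a_{ii}(x)=0\quad\text{and}\quad\bar\mu_i(x)\ge0\qquad\text{for all }i\le n\text{ and all }x\in E\text{ with }x_i=0 .
  \end{equation}
\end{theorem}

For the Wishart equation we can also treat bounded kernels explicitly. Let $n\ge2$, $b\in\Sym^n$ and $M,Q\in\R^{n\times n}$, let $W$ be an $n\times n$ Brownian matrix, and consider
\begin{equation}\label{eq:Wishart}
\begin{split}
  X_t=x_0&+\int_0^tK(t-s)\big(b+MX_s+X_sM^\top\big)\dd s\\
  &+\int_0^tK(t-s)\big(\sqrt{X_s}\dd W_s\,Q+Q^\top\dd W_s^\top\sqrt{X_s}\big).
\end{split}
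\end{equation}

\begin{corollary}\label{cor:Wishart}
  Suppose Assumption~\ref{ass:basic}(i), and let $Q$ be invertible and $x_0$ positive definite. Then \eqref{eq:Wishart} has an $\Sym^n_+$-valued solution on $[0,T]$ if and only if
  \begin{equation*}
    \kappa<\infty\qquad\text{and}\qquad b+\ell(T)x_0\succeq\kappa(n-1)Q^\top Q .
  \end{equation*}
\end{corollary}

\subsection{Attainment of the boundary}

Let $d=m=1$ and $E=[0,\infty)$. By Theorem~\ref{thm:invariance}, nonnegative solutions exist if $\sigma(0)=0$ and $\bar\mu(0)\ge0$. The next theorem concerns invariance of the open half-line.

\begin{theorem}[Boundary attainment]\label{thm:attain}
  Let $K=K_\alpha$ with $\alpha\in(\frac12,1)$, suppose Assumption~\ref{ass:basic}(ii), and let $X$ be any $[0,\infty)$-valued solution with $x_0>0$.
  \begin{enumerate}
    \item[(i)] Suppose that $\sigma(x)\ne0$ for $x>0$, and that $|\sigma(x)|\ge cx^\gamma$ near zero for some $c>0$ and $0<\gamma<\frac1{2\alpha}$. Then $\P(X_t=0)>0$ for every $t\in(0,T]$.
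    \item[(ii)] Suppose that $|\sigma(x)|\le Cx^{1/(2\alpha)}$ near zero, and that $\bar\mu(0)>0$, which is the case if $\mu(0)\ge0$. Then almost surely $X_t>0$ for all $t\in[0,T]$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The theorem covers all powers $\sigma(x)=cx^\gamma$ with $\gamma\in(0,1]$. It is not a full integral test: coefficients that exceed $x^{1/(2\alpha)}$ by an unbounded, slowly varying factor are not treated.
\end{remark}

\section{On stochastic convolutions and forward curves}\label{sec:aux}

Assumption~\ref{ass:basic} is in force in this section. For an It\^o process $Y$ with locally bounded coefficients and $G\in L^2(0,T)$, we write $(G*\mathrm{d}Y)_t:=\int_0^tG(t-s)\dd Y_s$. The stochastic Fubini theorem gives
\begin{equation}\label{eq:assoc}
  \nu*(G*\mathrm{d}Y)=(\nu*G)*\mathrm{d}Y
\end{equation}
for finite signed measures $\nu$ on $[0,T]$, see \cite[Lemma~2.1]{ALP}. For a continuous adapted $E$-valued process $X$ we set
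\begin{equation*}
  Z_t:=\int_0^t\mu(X_s)\dd s+\int_0^t\sigma(X_s)\dd B_s .
\end{equation*}
By \eqref{eq:L} and \eqref{eq:assoc}, $L*(K*\mathrm{d}Z)=Z$, and convolution with $L$ is injective. Hence \eqref{eq:SVE} is equivalent to
\begin{equation}\label{eq:inverse}
  L*(X-x_0)=Z .
\end{equation}
We also use the following result, which is \cite[Theorem~5.3.1]{GLS}.

\begin{lemma}\label{lem:resolvent}
  Let $G$ be completely monotone and locally integrable. Then its resolvent $\rho$, defined by $\rho+G*\rho=G$, is completely monotone and satisfies $\int_0^\infty\rho\le1$.
\end{lemma}

The next estimates are obtained at a fixed terminal time, as in \cite[Section~4]{PS}. Let $\delta:=(4+2\epsilon)/\epsilon$, and let $\|\cdot\|$ be the norm of $L^{2+\epsilon}(0,T)$.

\begin{lemma}\label{lem:moments}
  Let $q>\delta$, let $G\ge0$ be nonincreasing with $\|G\|<\infty$, let $\mathrm{d}Y=\beta\dd t+\Sigma\dd B$, and put $\Theta:=|\beta|+|\Sigma|$.
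  \begin{enumerate}
    \item[(i)] If $\Theta^*:=\sup_{s\le T}\E[\Theta_s^q]<\infty$, then
    \begin{equation*}
      \E\big[|(G*\mathrm{d}Y)_{t+h}-(G*\mathrm{d}Y)_t|^q\big]\lesssim\Theta^*\Big(\int_0^hG^2\Big)^{q/2}\le\Theta^*\|G\|^qh^{q/\delta}.
    \end{equation*}
    Moreover, $G*\mathrm{d}Y$ has a H\"older continuous version, and $\E[\sup_{t\le T}|(G*\mathrm{d}Y)_t|^q]\lesssim\Theta^*\|G\|^q$. The constants do not depend on $G$ or $Y$.
    \item[(ii)] Let $X$ be continuous and adapted, and suppose $\|G\|\le R$, $\Theta\le R(1+|X|)$ and $|X|\le R+|G*\mathrm{d}Y|$. Then $\E[\sup_{t\le T}|X_t|^q]$ is bounded in terms of $R,q,\epsilon,T$ and the dimensions.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Monotonicity gives
  \begin{equation*}
    \int_0^t(G(s)-G(s+h))^2\dd s\le\int_0^t\big(G(s)^2-G(s+h)^2\big)\dd s\le\int_0^hG^2 .
  \end{equation*}
  With $t$ and $h$ fixed, the first bound follows from the inequalities of Burkholder--Davis--Gundy, Cauchy--Schwarz and Minkowski. The second is H\"older's inequality. Since $q/\delta>1$, Kolmogorov's criterion gives the remaining claims.

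  (ii) Let $\tau_n:=\inf\{t\colon|X_t|\ge n\}$ and $f_n(t):=\E[|X_t|^q\1_{\{t<\tau_n\}}]$. The Burkholder--Davis--Gundy and H\"older inequalities give $f_n(t)\lesssim1+\int_0^tf_n(s)\dd s$. Gr\"onwall's and Fatou's lemmas then bound $\Theta^*$, and (i) applies.
\end{proof}

For a solution $X$, $t\in[0,T)$ and $0<h\le T-t$, define the forward curve $g_t$ by
\begin{equation}\label{eq:restart}
  g_t(h):=x_0+\int_0^tK(t+h-s)\dd Z_s,\quad\text{so that}\quad X_{t+h}=g_t(h)+\int_t^{t+h}K(t+h-s)\dd Z_s .
\end{equation}
We put
\begin{equation*}
  I_1(h):=\int_0^hK,\qquad I_2(h):=\int_0^hK^2,\qquad\pi_h(s):=\int_0^hK(h-u)\ell(s+u)\dd u .
\end{equation*}
The function $\pi_h$ is continuous and nonincreasing on $[0,\infty)$, and $\pi_h(0)=1-K(h)/\kappa$ by \eqref{eq:L}. For $s>0$ it is smooth, with
\begin{equation}\label{eq:pi}
  I_1(h)\ell(s+h)\le\pi_h(s)\le I_1(h)\ell(s),\qquad|\pi_h'(s)|\le I_1(h)|\ell'(s)| .
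\end{equation}
The following formula, a form of which is used in \cite{ALP,AE}, shows that $g_t(h)$ is a convex combination of past states.

\begin{lemma}\label{lem:forward}
  It holds that
  \begin{equation*}
    g_t(h)=(1-\pi_h(0))X_t+\int_0^t|\pi_h'(s)|X_{t-s}\dd s+\pi_h(t)x_0 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\nu_h:=(1-\pi_h(0))\delta_0+|\pi_h'(s)|\dd s$. Evaluating \eqref{eq:L} at $s+h$ gives
  \begin{equation*}
    (K(\cdot+h)*L)(s)=1-\pi_h(s)=\nu_h([0,s]).
  \end{equation*}
  Convolving with $K$ and differentiating, we get $K(\cdot+h)=\nu_h*K$ almost everywhere. By \eqref{eq:assoc}, $g_t(h)-x_0=(\nu_h*(X-x_0))(t)$, which is the claim.
\end{proof}

Next we show that the past can be prescribed. The proof adds a strong feedback drift and pays for it by a change of measure. This device is known from generalized couplings, see \cite{KS} and, for SVEs, \cite{Hamaguchi}.

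\begin{lemma}\label{lem:support}
  Suppose Assumption~\ref{ass:elliptic}. Let $X$ be an $E$-valued solution, $t\le T$, and let $\omega\colon[0,t]\to D$ be continuous with $\omega_0=x_0$. Then $\P(\sup_{s\le t}|X_s-\omega_s|<\eta)>0$ for all $\eta>0$.
\end{lemma}

\begin{proof}
  We may assume that the closed $\eta$-neighbourhood of $\omega([0,t])$ lies in $D$. Let $\tau:=\inf\{s\colon|X_s-\omega_s|\ge\eta\}\wedge t$. For $\lambda>0$ the process
  \begin{equation*}
    u_s:=\sigma(X_s)^\top a(X_s)^{-1}\big(\lambda(\omega_s-X_s)-\mu(X_s)\big)\1_{\{s<\tau\}}
  \end{equation*}
  is bounded. Thus $\tilde B:=B-\int u\dd s$ is a Brownian motion under a measure $\Q_\lambda\sim\P$. With $Y:=\int\sigma(X_s)\1_{\{s<\tau\}}\dd\tilde B_s$ we have
  \begin{equation*}
    X-x_0=\lambda K*(\omega-X)+K*\mathrm{d}Y\quad\text{on }[0,\tau].
  \end{equation*}
  Let $\rho_\lambda$ be the resolvent of $\lambda K$. Solving this linear equation and using \eqref{eq:assoc}, we obtain
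  \begin{equation}\label{eq:feedback}
    X-x_0=\rho_\lambda*(\omega-x_0)+(\lambda^{-1}\rho_\lambda)*\mathrm{d}Y\quad\text{on }[0,\tau].
  \end{equation}

  By Lemma~\ref{lem:resolvent}, $S_\lambda(s):=1-\int_0^s\rho_\lambda$ is nonnegative and nonincreasing. It satisfies $S_\lambda+\lambda K*S_\lambda=1$, so $S_\lambda(s)\le(1+\lambda I_1(s))^{-1}$. Hence $\rho_\lambda$ is an approximate identity as $\lambda\to\infty$. Since $\omega_0=x_0$, the first term on the right of \eqref{eq:feedback} tends to $\omega-x_0$ uniformly on $[0,t]$.

  Moreover, $0\le\lambda^{-1}\rho_\lambda(s)\le\min\{K(s),(\lambda s)^{-1}\}$, so $\|\lambda^{-1}\rho_\lambda\|\to0$. The integrand of $Y$ is bounded uniformly in $\lambda$. By Lemma~\ref{lem:moments}(i), for large $\lambda$ the event $\{\sup_{s\le\tau}|X_s-\omega_s|\le\eta/2\}$ has positive $\Q_\lambda$-probability, and therefore positive $\P$-probability. On this event $\tau=t$.
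\end{proof}

\begin{lemma}\label{lem:reach}
  Suppose Assumption~\ref{ass:elliptic} and let $X$ be an $E$-valued solution. For $0<s<t<T$ and $x,y\in E$ put
  \begin{equation}\label{eq:gbar}
    \bar g(u):=(1-\pi_u(s))x+(\pi_u(s)-\pi_u(t))y+\pi_u(t)x_0 .
  \end{equation}
  Then, for every $\eta>0$, the event $\{\sup_{0<u\le T-t}|g_t(u)-\bar g(u)|\le\eta\}\in\F_t$ has positive probability.
\end{lemma}

\begin{proof}
  Let $\eta'>0$. Since $D$ is path connected and dense in $E$, there is a continuous path $\omega$ in $D$ with $\omega_0=x_0$, $\int_0^{t-s}|\omega_r-y|\dd r\le\eta'$ and $|\omega-x|\le\eta'$ on $[t-s,t]$. Indeed, move quickly to a point near $y$, wait there, and move quickly to a point near $x$ just before time $t-s$. By Lemma~\ref{lem:forward} and \eqref{eq:pi}, on the event $\{\sup_{r\le t}|X_r-\omega_r|<\eta'\}$ we have
  \begin{equation*}
    |g_t(u)-\bar g(u)|\le\big(2+I_1(T)|\ell'(s)|\big)\eta'\quad\text{for all }0<u\le T-t.
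  \end{equation*}
  Now apply Lemma~\ref{lem:support}.
\end{proof}

Finally, we recall the invariance theorem for SDEs. It is the existence theorem for operators satisfying the positive maximum principle, see \cite[Theorem~4.5.4 and Section~5.3]{EK} and \cite{ABI}.

\begin{lemma}\label{lem:SDE}
  Let $F$ be a closed subset of a Euclidean space, and let $\beta,\Sigma$ be continuous on $F$ with linear growth. Suppose that $\frac12\tr(\Sigma\Sigma^\top(z)A)+\langle p,\beta(z)\rangle\le0$ for all $z\in F$ and $(p,A)\in\cN_F(z)$. Then $\mathrm{d}\xi=\beta(\xi)\dd t+\Sigma(\xi)\dd B$ has an $F$-valued weak solution for every initial law on~$F$.
\end{lemma}

\section{Invariance: Proof of Theorem~\ref{thm:invariance} and~\ref{thm:product}}\label{sec:inv}

We begin with the construction of solutions.

\begin{proof}[Proof of Theorem~\ref{thm:invariance}(i)]
  \textit{Step~1:} We solve \eqref{eq:inverse} when $\ell(0+)<\infty$.

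  In this case $\kappa<\infty$. Let $r_0:=\ell(0+)-\ell(T)$, and let $\hat E$ be the closed convex hull of $E$. For a continuous $E$-valued path $X$ define the barycentre
  \begin{equation*}
    y_t(X):=\frac1{r_0}\Big((\ell(t)-\ell(T))x_0+\int_0^t|\ell'(t-s)|X_s\dd s\Big),
  \end{equation*}
  with $y_t(X):=x_0$ if $r_0=0$. The weights are nonnegative and add up to one, so $y_t(X)\in\hat E$. The map $(t,X)\mapsto y_t(X)$ is continuous. Since
  \begin{equation*}
    -\frac{\mathrm{d}}{\mathrm{d}t}\big(\ell*(X-x_0)\big)(t)=\ell(T)(x_0-X_t)+r_0(y_t(X)-X_t),
  \end{equation*}
  equation \eqref{eq:inverse} is equivalent to
  \begin{equation}\label{eq:meanfield}
    \mathrm{d}X_t=\kappa\big(\bar\mu(X_t)+r_0(y_t(X)-X_t)\big)\dd t+\kappa\sigma(X_t)\dd B_t,\qquad X_0=x_0 .
  \end{equation}
  We freeze the barycentre and consider on $E\times\hat E$ the SDE
  \begin{equation}\label{eq:frozen}
    \mathrm{d}\xi_t=\kappa\big(\bar\mu(\xi_t)+r_0(y_t-\xi_t)\big)\dd t+\kappa\sigma(\xi_t)\dd B_t,\qquad\mathrm{d}y_t=0 .
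  \end{equation}
  The restriction of an element of $\cN_{E\times\hat E}(x,y)$ to the first variable belongs to $\cN_E(x)$. By \eqref{eq:bounded}, which extends to $y\in\hat E$ because it is affine in $y$, Lemma~\ref{lem:SDE} applies to \eqref{eq:frozen}.

  Let $t_k:=kT/n$. We construct $(X^n,B^n)$ inductively. Given the process up to time $t_k$, take a solution of \eqref{eq:frozen} whose initial law is that of $(X^n_{t_k},y_{t_k}(X^n))$. Continue on $[t_k,t_{k+1}]$ with the conditional law of this solution and its Brownian motion given the initial value. Then $X^n$ is $E$-valued and solves \eqref{eq:meanfield} with $y_t$ replaced by $y_{t_k}$ on $[t_k,t_{k+1})$.

  The coefficients are bounded by $C(1+\sup_{s\le t}|X^n_s|)$, so $(X^n,B^n)$ is tight. Along a weakly convergent subsequence the stochastic integrals converge jointly \cite[Theorem~2.2]{KP}. The limit is $E$-valued and solves \eqref{eq:meanfield}.

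  \medskip
  \textit{Step~2:} Let $\ell(0+)=\infty$. We show that $E$ is convex and approximate $L$.

  For $\kappa=\infty$ convexity is assumed. For $\kappa<\infty$, let $z\in\hat E$ and let $x\in E$ be a nearest point to $z$. Then $(z-x,-I)\in\cN_E(x)$. Letting $r\to\infty$ in \eqref{eq:bounded} gives $\langle z-x,y-x\rangle\le0$ for all $y\in E$, hence also for $y=z$. Thus $z\in E$.

  Define $L_n:=\kappa_n^{-1}\delta_0+\ell_n(t)\dd t$ by
  \begin{equation*}
    \kappa_n^{-1}:=L([0,\tfrac1n]),\qquad\ell_n(t):=\ell(t+\tfrac1n)+\ell(T)-\ell(T+\tfrac1n).
  \end{equation*}
  The function $\ell_n$ is completely monotone and bounded, $\ell_n(T)=\ell(T)$, and $\kappa_n\le\kappa$ is finite. Inequality \eqref{eq:bounded} holds with $\kappa_n$ in place of $\kappa$, for all $r\ge0$. Indeed, by \eqref{eq:convexnormal} it is enough to consider $r=0$. If $\kappa=\infty$, this case follows from \eqref{eq:singular}. If $\kappa<\infty$, it is a convex combination of the inequalities \eqref{eq:bounded} for $(p,A)$ and $(p,0)$. Hence Step~1 provides $E$-valued processes $X^n$ with
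  \begin{equation}\label{eq:approx}
    L_n*(X^n-x_0)=Z^n:=\int\mu(X^n)\dd s+\int\sigma(X^n)\dd B^n .
  \end{equation}

  \textit{Step~3:} We pass to the limit.

  Let $\rho_n$ be the resolvent of $\kappa_n\ell_n$, and let $G_n(t):=\kappa_n(1-\int_0^t\rho_n)$. Then $G_n*L_n=1$, so $X^n=x_0+G_n*\mathrm{d}Z^n$. By Lemma~\ref{lem:resolvent}, $G_n$ is nonnegative and nonincreasing, which gives $G_n(t)L_n([0,t])\le1$. Furthermore, $L_n([0,t])\ge L([0,t])$ and $t=(I_1*L)(t)\le I_1(t)L([0,t])$. Therefore
  \begin{equation*}
    G_n(t)\le I_1(t)/t,
  \end{equation*}
  and $\sup_n\|G_n\|<\infty$ by Hardy's inequality. By Lemma~\ref{lem:moments}, $(X^n,B^n)$ is tight. Since $L_n\to L$ in total variation on $[0,T]$, we can pass to the limit in \eqref{eq:approx} as in Step~1. This gives an $E$-valued solution of \eqref{eq:inverse}.
\end{proof}

For the converse we restart a solution $X$ at a time $t<T$. Let $\Gamma\in\F_t$ be an event of positive probability on which $|g_t(u)|\le R$ for all $0<u\le h$. Applying Lemma~\ref{lem:moments} to \eqref{eq:restart} under $\P(\cdot\,|\,\Gamma)$ yields
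\begin{equation}\label{eq:local}
  \E\big[|X_{t+u}-g_t(u)|^4\,\big|\,\Gamma\big]\le C_R\,I_2(u)^2,\qquad0<u\le h,
\end{equation}
where $C_R$ does not depend on $\Gamma$ or $h$.

\begin{lemma}\label{lem:expansion}
  Let $X$ be an $E$-valued solution, $t\in[0,T)$, $x\in E$ and $w\in\R^d$. Suppose that for all small $h>0$ there is $\Gamma_h\in\F_t$ with $\P(\Gamma_h)>0$ on which
  \begin{equation*}
    \sup_{0<u\le h}|g_t(u)-x|\le CI_1(h)\qquad\text{and}\qquad|g_t(h)-x-I_1(h)w|\le o(I_1(h)),
  \end{equation*}
  with deterministic bounds. Then, for all $(p,A)\in\cN_E(x)$:
  \begin{enumerate}
    \item[(a)] $\frac\kappa2\tr(a(x)A)+\langle p,\mu(x)+w\rangle\le0$ if $\kappa<\infty$;
    \item[(b)] $\tr(a(x)A)\le0$ if $\kappa=\infty$;
    \item[(c)] $\langle p,\mu(x)+w\rangle\le0$ if $E$ is convex.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\E_h:=\E[\,\cdot\,|\,\Gamma_h]$ and $\xi:=X_{t+h}-x$. Since $I_1(h)^2\le hI_2(h)$, estimate \eqref{eq:local} gives $\sup_{u\le h}\E_h[|X_{t+u}-x|^4]\lesssim I_2(h)^2$. By continuity and linear growth,
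  \begin{equation*}
    \sup_{u\le h}\E_h\big[|\mu(X_{t+u})-\mu(x)|+|a(X_{t+u})-a(x)|\big]\to0\quad\text{as }h\to0 .
  \end{equation*}
  By \eqref{eq:restart}, $\xi$ is the sum of an It\^o integral and a term whose $L^2$ norm is $O(I_1(h))=o(I_2(h)^{1/2})$. It\^o's isometry gives
  \begin{equation}\label{eq:mom}
    \E_h[\xi]=I_1(h)\big(\mu(x)+w+o(1)\big),\qquad\E_h[\xi\xi^\top]=I_2(h)\big(a(x)+o(1)\big).
  \end{equation}
  If $E$ is convex, then $\langle p,\xi\rangle\le0$, and (c) follows.

  In general, since $x+\xi\in E$, for every $\eta>0$ there is $C_\eta$ such that
  \begin{equation*}
    \langle p,\xi\rangle+\tfrac12\langle A\xi,\xi\rangle\le\eta|\xi|^2+C_\eta|\xi|^4 .
  \end{equation*}
  We take expectations and divide by $I_2(h)$. As $K(h)\le I_2(h)/I_1(h)\le\kappa$, we have $I_1(h)/I_2(h)\to1/\kappa$. Using \eqref{eq:mom} and letting $h\to0$ and then $\eta\to0$ proves (a) and (b).
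\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}(ii)]
  Fix $x,y\in E$ and $t\in(0,T)$. The curve $\bar g$ in \eqref{eq:gbar} takes values in the convex hull of $x,y,x_0$. Hence Lemma~\ref{lem:reach} with $\eta\to0$, estimate \eqref{eq:local} and $X_{t+h}\in E$ give
  \begin{equation}\label{eq:dist}
    \operatorname{dist}(\bar g(h),E)\lesssim I_2(h)^{1/2},\quad\text{uniformly in }s\in(0,t).
  \end{equation}

  \textit{Step~1:} We show that $E$ is convex if $\kappa=\infty$.

  In this case $\pi_h(0)=1$, while $\pi_h(t)\to0$ as $h\to0$ by \eqref{eq:pi}. For small $h$ we can therefore choose $s=s_h\in(0,t)$ with $\pi_h(s_h)=\frac12$. Then $\bar g(h)\to\frac12(x+y)$, and this point belongs to $E$ by \eqref{eq:dist}. Since $E$ is closed, it is convex.

  \medskip
  \textit{Step~2:} We derive the boundary inequalities.

  Now keep $s\in(0,t)$ fixed. By \eqref{eq:pi},
  \begin{equation*}
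    \bar g(u)=x+I_1(u)(w+o(1))\quad\text{as }u\to0,\qquad w:=(\ell(s)-\ell(t))(y-x)+\ell(t)(x_0-x).
  \end{equation*}
  Thus the events of Lemma~\ref{lem:reach} with $\eta=I_1(h)^2$ satisfy the hypothesis of Lemma~\ref{lem:expansion}. We let $t\uparrow T$ in the resulting inequalities. If $\kappa<\infty$, part (a) gives \eqref{eq:bounded} for $r=\ell(s)-\ell(T)$ with any $s\in(0,T)$, and by continuity for all required $r$. If $\kappa=\infty$, parts (b) and (c) with $y=x$ give \eqref{eq:singular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
  By \eqref{eq:convexnormal}, the stated inequality implies Condition~\ref{cond} for every $x_0\in E$. Conversely, apply Lemma~\ref{lem:expansion} to a solution started at $x_0=x$, with $t=0$, $w=0$ and $\Gamma_h=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
  The identities and estimates of Section~\ref{sec:aux} hold block by block, with $\ell_i$, $\pi^i_h$, $I^i_1$, $I^i_2$ belonging to $K_{\alpha_i}$. In particular, \eqref{eq:feedback} holds in each block, so Lemmas~\ref{lem:support} and~\ref{lem:reach} remain valid. Estimate \eqref{eq:local} holds for the $i$-th block with $I_2^i$, and \eqref{eq:dist} holds with $\max_iI_2^i$.

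  \medskip
  \textit{Step~1:} We show that (i) is necessary.

  By scaling, $\pi^i_h(\lambda h)=\pi^i_1(\lambda)$ for $\lambda>0$. Let $P(\lambda):=\diag(\pi^i_1(\lambda)I_{d_i})$. Taking $s=\lambda h$ and $h\to0$ in \eqref{eq:dist} gives
  \begin{equation}\label{eq:mix}
    x+P(\lambda)(y-x)\in E\quad\text{for all }x,y\in E\text{ and }\lambda>0 .
  \end{equation}
  Iterating in $x$, we get $y+(I-P(\lambda))^n(x-y)\in E$ for all $n$. If $\alpha_i<1$, then $\pi^i_1(\lambda)\sim c_i\lambda^{-\alpha_i}$ as $\lambda\to\infty$, with $c_i>0$. If $\alpha_i=1$, then $\pi_1^i=0$. Choose $\beta\in(\alpha_{j+1},\alpha_j)$ and $n=\lceil\lambda^\beta\rceil$, and let $\lambda\to\infty$. We obtain
  \begin{equation*}
    (x^1,\dots,x^j,y^{j+1},\dots,y^N)\in E\quad\text{for all }x,y\in E\text{ and }j<N.
  \end{equation*}
  Hence $E$ is the product of its projections $E_i$, which are therefore closed. If $\alpha_i<1$, then $\pi^i_1$ takes every value in $(0,1)$, and \eqref{eq:mix} shows that $E_i$ is convex.

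  \medskip
  \textit{Step~2:} We show that (ii) is necessary.

  Use the events of Lemma~\ref{lem:reach} with $y=x$, fixed $s$, and $\eta=I_1^i(h)^2$. Conditionally on them, $X_{t+u}\to x$ in $L^4$ as $h\to0$, uniformly in $u\le h$. This is the only way in which the other blocks enter the proof of Lemma~\ref{lem:expansion}. That proof therefore applies to $\xi=X^i_{t+h}-x^i$ and the set $E_i$, with $w=\ell_i(t)(x_0^i-x^i)$. Letting $t\uparrow T$ gives (ii).

  \medskip
  \textit{Step~3:} We show that (i) and (ii) are sufficient.

  We repeat the proof of Theorem~\ref{thm:invariance}(i), with one barycentre per block, and approximate $L$ only in the blocks with $\alpha_i<1$. For the frozen equation \eqref{eq:frozen}, statement (ii) gives the inequality of Lemma~\ref{lem:SDE} for each block separately. It remains to deduce it for $(p,A)\in\cN_E(x)$.

  Let $\eta>0$. The theorem on sums \cite[Theorem~3.2]{CIL}, applied to the zero functions on the sets $E_i$, yields $A_i\in\Sym^{d_i}$ with the following properties: $A\preceq\diag(A_1,\dots,A_N)+\eta I$, and each $(x^i,p^i,A_i)$ is a limit of triples $(x',p',A')$ with $x'\in E_i$ and $(p',A')\in\cN_{E_i}(x')$. By continuity, the inequality for the $i$-th block holds for $(p^i,A_i)$ at $x$. The covariance matrix $\tilde a$ of the frozen equation is positive semidefinite, so
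  \begin{equation*}
    \tr(\tilde aA)\le\sum_i\tr(\tilde a^{ii}A_i)+\eta\tr\tilde a .
  \end{equation*}
  Summing the inequalities for the blocks and letting $\eta\to0$ completes the proof.
\end{proof}

\section{Affine state spaces: Proof of Theorem~\ref{thm:affine} and Corollary~\ref{cor:Wishart}}\label{sec:affine}

We use an elementary variant of Straszewicz's theorem.

\begin{lemma}\label{lem:extreme}
  Let $z$ be an extreme point of a closed convex set $F\subset\R^n$, and let $\eta>0$. Then there is $v\in\R^n$ such that $f(y):=\langle v,y-z\rangle+|y-z|^2$ has a local maximum relative to $F$ at a point $z'$ with $|z'-z|<\eta$.
\end{lemma}

\begin{proof}
  The convex hull of $F_\eta:=\{y\in F\colon|y-z|=\eta\}$ is compact and does not contain $z$. By separation there is $v$ with $\langle v,y-z\rangle\le-2\eta^2$ on $F_\eta$. Then $f<0=f(z)$ on $F_\eta$. Hence the maximum of $f$ over $\{y\in F\colon|y-z|\le\eta\}$ is attained outside $F_\eta$.
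\end{proof}

\begin{remark}\label{rem:extreme}
  Since $\nabla^2f=2I$, the first inequality in \eqref{eq:singular} and continuity force $a=0$ at all extreme points of $E$. For instance, the tangential diffusions on the ball studied in \cite{LP} have no counterpart with a singular kernel.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
  Since $K$ is scalar, affine changes of coordinates preserve the form of \eqref{eq:SVE}.

  Suppose first that $E=\R^n_+\times\R^{d-n}$ and that \eqref{eq:admissible} holds. Let $(p,A)\in\cN_E(x)$. Then $p$ is a nonnegative combination of the vectors $-e_i$ with $i\le n$ and $x_i=0$, so $\langle p,\bar\mu(x)\rangle\le0$. Every $v$ in the range of $a(x)$ has $v_i=0$ for these $i$. Hence $x\pm sv\in E$ for small $s$, which gives $\langle Av,v\rangle\le0$. Thus \eqref{eq:singular} holds and a solution exists.

  Conversely, suppose that a solution exists. Assumption~\ref{ass:elliptic} holds with $D=\{a\succ0\}$, which is the interior of $E$. By Theorem~\ref{thm:invariance}(ii) we have \eqref{eq:singular}.

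  \medskip
  \textit{Step~1:} We reduce to a pointed cone.

  If $E$ contains a line with direction $v$, then the linear part of $a$ vanishes at $v$, because it is both positive and negative semidefinite there. In suitable coordinates we therefore have $E=C\times\R^{d-n}$, where $C\subset\R^n$ is closed and convex, has interior points and contains no line, and $a$ depends only on $z\in C$. We may assume $n\ge1$. Let $c(z)$ be the upper left $n\times n$ block of $a$. It is affine in $z$, positive definite in the interior of $C$, and
  \begin{equation}\label{eq:c}
    \tr(c(z)A)\le0\quad\text{for all }z\in C\text{ and }(p,A)\in\cN_C(z).
  \end{equation}
  If $p\ne0$ is an outer normal at $z\in\partial C$, then $(p,pp^\top)\in\cN_C(z)$, so
  \begin{equation}\label{eq:cp}
    c(z)p=0 .
  \end{equation}

  It follows that $c$ is injective. Otherwise $c$ would be constant along a line through an interior point. By \eqref{eq:cp} this line could not meet $\partial C$, so it would lie in $C$.

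  By Lemma~\ref{lem:extreme} and \eqref{eq:c}, $c$ vanishes at every extreme point of $C$, so there is at most one. A closed convex set without lines is the sum of its recession cone and the convex hull of its extreme points. After a translation, $C$ is thus a pointed cone and $c$ is linear.

  \medskip
  \textit{Step~2:} We show that the cone is simplicial.

  Let $\phi$ be a linear functional that is positive on $C\setminus\{0\}$. Let $z$ be an extreme point of the compact base $F:=C\cap\{\phi=1\}$, and take $f$ and $z'$ from Lemma~\ref{lem:extreme}. The function
  \begin{equation*}
    y\mapsto\phi(y)\big(f(y/\phi(y))-f(z')\big)
  \end{equation*}
  has a local maximum relative to $C$ at $z'$. Its Hessian there is the quadratic form $v\mapsto2|v-\phi(v)z'|^2$. By \eqref{eq:c}, the range of $c(z')$ is contained in $\R z'$. Letting $\eta\to0$ gives $c(z)=\theta(z)zz^\top$, where $\theta(z)>0$ by injectivity.

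  Suppose that the extreme points of $F$ are linearly dependent. Then there are extreme points with $z_0=\sum_{i=1}^k\lambda_iz_i$, where $z_1,\dots,z_k$ are linearly independent, all $\lambda_i\ne0$, and $k\ge2$. The matrix
  \begin{equation*}
    c(z_0)=\sum_{i=1}^k\lambda_i\theta(z_i)z_iz_i^\top
  \end{equation*}
  then has rank $k\ge2$, a contradiction. Hence the extreme points of $F$ form a basis of $\R^n$, and in this basis $C=\R^n_+$. Finally, \eqref{eq:cp} and \eqref{eq:singular} with $p=-e_i$ give \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wishart}]
  Equip $\Sym^n$ with the trace inner product. The covariance of \eqref{eq:Wishart} is given by $\langle u,a(x)u\rangle=4|Qu\sqrt x|^2$ for $u\in\Sym^n$. Hence Assumption~\ref{ass:elliptic} holds with $D$ the set of positive definite matrices. For $x\in D$ we have
  \begin{equation*}
    \nabla^2\det(x)[u,u]=\det(x)\big((\tr x^{-1}u)^2-\tr((x^{-1}u)^2)\big),
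  \end{equation*}
  and therefore
  \begin{equation*}
    \tfrac12\tr\big(a(x)\nabla^2\det(x)\big)=\tfrac12\big(4-2(n+1)\big)\det(x)\tr(Q^\top Qx^{-1})=(1-n)\tr(Q^\top Q\operatorname{adj}x).
  \end{equation*}
  The outer identity extends to $\Sym^n_+$ by continuity.

  Let $v\in\R^n$ be a unit vector. The function $-\det$ attains its maximum over $\Sym^n_+$ at $x=I-vv^\top$, where $\operatorname{adj}x=vv^\top$. For the corresponding pair $(p,A)$,
  \begin{equation*}
    \tfrac12\tr(a(x)A)=(n-1)|Qv|^2>0,\qquad\langle p,\bar\mu(x)\rangle=-v^\top(b+\ell(T)x_0)v .
  \end{equation*}
  By Theorem~\ref{thm:invariance}(ii), both stated conditions are necessary.

  Conversely, assume them. The classical Wishart SDE, which is \eqref{eq:Wishart} with $K\equiv1$, has an $\Sym^n_+$-valued weak solution from every point of $\Sym^n_+$ if $b\succeq(n-1)Q^\top Q$, see \cite{CFMT}. The equation $\mathrm{d}\xi=\kappa\bar\mu(\xi)\dd t+\kappa\sigma(\xi)\dd W$ is of this form, with parameters $\kappa(b+\ell(T)x_0)$, $\kappa(M-\frac12\ell(T)I)$ and $\kappa Q$, and these satisfy the classical condition. Corollary~\ref{cor:convex}, for the constant kernel $\kappa$ and the drift $\bar\mu$, gives \eqref{eq:bounded} with $r=0$. By \eqref{eq:convexnormal} it holds for all $r\ge0$, and Theorem~\ref{thm:invariance}(i) applies.
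\end{proof}

\section{Boundary attainment: Proof of Theorem~\ref{thm:attain}}\label{sec:attain}

In this section $K=K_\alpha$ and $\ell(s)=s^{-\alpha}/\Gamma(1-\alpha)$. For a Lipschitz function $\psi$ on $[0,t]$ let
\begin{equation}\label{eq:Marchaud}
  \mathcal{D}\psi(s):=(\ell*\psi)'(s)=\ell(s)\psi(s)+\int_0^s(\psi(s)-\psi(u))|\ell'(s-u)|\dd u
\end{equation}
be its fractional derivative. Then $K*\mathcal{D}\psi=\psi$, and \eqref{eq:assoc} gives
\begin{equation}\label{eq:dual}
  \int_0^t\psi(t-s)\dd Z_s=\int_0^t\mathcal{D}\psi(s)X_{t-s}\dd s-x_0(\ell*\psi)(t).
\end{equation}
Both parts of the theorem rest on this identity. For $R>x_0$ we put
\begin{equation*}
  \Omega_R:=\Big\{\sup_{s\le T}X_s\le R\Big\},\qquad\sigma_s:=\sigma(X_s)\1_{\{X_s\le R\}} .
\end{equation*}
On $\Omega_R$, stochastic integrals are unchanged when $\sigma(X_s)$ is replaced by $\sigma_s$.

\begin{proof}[Proof of Theorem~\ref{thm:attain}(i)]
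  Increasing $\gamma$, we may assume $\frac12<\gamma<\frac1{2\alpha}$. For each $R$ there is $c_R>0$ with $\sigma(x)^2\ge c_Rx^{2\gamma}$ on $[0,R]$. Since $2\alpha\gamma<1$, we can choose $\beta\in(\frac12,1)$ so close to $1$ that
  \begin{equation*}
    \vartheta:=\frac{2\gamma(\alpha+\beta)-2\beta}{2\gamma-1}<1 .
  \end{equation*}
  Fix $t\in(0,T]$. For $\eta\in(0,t)$ let $\psi(s):=(s\vee\eta)^{-\beta}$ and
  \begin{equation*}
    U_\eta:=\int_0^t\psi(t-s)\sigma_s\dd B_s,\qquad V_\eta:=\int_0^t\psi(t-s)^2\sigma_s^2\dd s .
  \end{equation*}
  All constants below are independent of $\eta$.

  By \eqref{eq:Marchaud}, $\mathcal{D}\psi\ge0$ on $(0,\eta]$, and for $s>\eta$,
  \begin{equation*}
    \mathcal{D}\psi(s)\ge-\int_0^s(u^{-\beta}-s^{-\beta})|\ell'(s-u)|\dd u=-Cs^{-\alpha-\beta}.
  \end{equation*}
  Young's inequality gives
  \begin{equation*}
    Cs^{-\alpha-\beta}x\le\tfrac14c_Rs^{-2\beta}x^{2\gamma}+C_Rs^{-\vartheta},\qquad x\ge0.
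  \end{equation*}
  Moreover, $\int_0^t\psi$ and $(\ell*\psi)(t)$ are bounded, and $\mu$ is bounded on $[0,R]$. Hence \eqref{eq:dual} implies
  \begin{equation}\label{eq:lower}
    U_\eta\ge-\tfrac14V_\eta-C_R'\quad\text{on }\Omega_R .
  \end{equation}

  The integrand of $U_\eta$ is bounded, so $\mathrm{d}\Q:=\exp(-U_\eta-\frac12V_\eta)\dd\P$ is a probability measure. Let $\tilde B$ be the $\Q$-Brownian motion given by Girsanov's theorem. The additional drift $-\psi(t-s)\sigma_s^2\1_{\{s\le t\}}$ is nonpositive, and therefore
  \begin{equation*}
    0\le X\le x_0+K*\big(\mu(X)\dd s+\sigma(X)\dd\tilde B\big).
  \end{equation*}
  By Lemma~\ref{lem:moments}(ii), the $\Q$-moments of $\sup_sX_s$ are bounded uniformly in $\eta$ and $R$. Fix $R$ such that $\Q(\Omega_R)\ge\frac12$ for all $\eta$. Then \eqref{eq:lower} gives
  \begin{equation*}
    \tfrac12\le\E\big[e^{-U_\eta-V_\eta/2}\1_{\Omega_R}\big]\le e^{C_R'}\,\E\big[e^{-V_\eta/4}\1_{\Omega_R}\big].
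  \end{equation*}
  Letting $\eta\downarrow0$, we find that $\int_0^ts^{-2\beta}\sigma(X_{t-s})^2\dd s<\infty$ with positive probability. Since $2\beta>1$ and $X$ is continuous, this forces $\sigma(X_t)=0$, and hence $X_t=0$.
\end{proof}

For the second part we use that a solution is more regular near its zeros, an idea from \cite{MPS,MS}. At the critical exponent there is no power to spare, so we control the regularity on a positive fraction of the dyadic scales.

\begin{proof}[Proof of Theorem~\ref{thm:attain}(ii)]
  Fix $R$, so that $|\sigma_s|\le CX_s^{1/(2\alpha)}$. For $t\in(0,T]$ and $n\ge8$ let $h_k:=2^{-k}t$. Put $J_k:=[t-h_k,t-h_{k+1}]$ for $0\le k<n$, and $J_n:=[t-h_n,t]$. Define
  \begin{equation*}
    S_k:=1+h_k^{-\alpha}\sup_{s\in J_k}X_s,\qquad m_k:=h_k^{-1-\alpha}\int_{J_k}X_s\dd s\le S_k,\qquad\Gamma:=\Omega_R\cap\{X_t\le h_n^\alpha\}.
  \end{equation*}
  We claim that for every $N\ge1$ there is $n_0$, independent of $t$, such that
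  \begin{equation}\label{eq:smallball}
    \P(\Gamma)\le2\cdot2^{-Nn}\quad\text{for all }n\ge n_0 .
  \end{equation}
  The constants below do not depend on $t$, $n$ or the indices $i,j,k$.

  \medskip
  \textit{Step~1:} We estimate the noise generated on each interval $J_j$.

  For integers $i\ge0$ and $r\le t$ let
  \begin{equation*}
    Y^{j,i}_r:=\int_{J_j\cap[0,r]}K(r-s)\sigma_s\1_{\{X_s\le2^ih_j^\alpha\}}\dd B_s ,
  \end{equation*}
  and let $Y^j$ be the same process without the indicator. These processes vanish for $r\le t-h_j$. If $j<n$, they are smooth on $[t-h_j/4,t]$. Put
  \begin{equation*}
    \zeta_{j,i}:=h_j^{-\alpha}\sup_{r\le t}|Y^{j,i}_r|+h_j^{1-\alpha}\sup_{t-h_j/4\le r\le t}|\partial_rY^{j,i}_r| ,
  \end{equation*}
  where the second term is omitted for $j=n$.

  The coefficient multiplying $K$ in $Y^{j,i}$ is bounded by $C2^{i/(2\alpha)}h_j^{1/2}$. Hence $h_j^{-\alpha}(Y^{j,i}_r-Y^{j,i}_{r'})$ is an It\^o integral with quadratic variation at most $C2^{i/\alpha}(|r-r'|/h_j)^{2\alpha-1}$. On $[t-h_j/4,t]$, the corresponding bounds for $h_j^{1-\alpha}\partial_rY^{j,i}_r$ and for its increments are $C2^{i/\alpha}$ and $C2^{i/\alpha}(|r-r'|/h_j)^2$. The exponential martingale inequality and dyadic chaining give
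  \begin{equation*}
    \P\big(\zeta_{j,i}>2^{i/(2\alpha)}z\,\big|\,\F_{t-h_j}\big)\le Ce^{-cz^2},\qquad z>0 .
  \end{equation*}
  Fix $\theta\in(\frac1{2\alpha},1)$ and let $\xi_j:=\sup_i2^{-\theta i}\zeta_{j,i}$. A union bound over $i$ shows that $\E[e^{\xi_j}\,|\,\F_{t-h_j}]\le C$. The variable $\xi_j$ is measurable at the right endpoint of $J_j$, so $\E[\exp(\sum_{j\le n}\xi_j)]\le C^{n+1}$. Consequently there is $\Lambda=\Lambda(N)$ with
  \begin{equation}\label{eq:xi}
    \P(\Gamma_1^c)\le2^{-Nn},\qquad\text{where}\quad\Gamma_1:=\Big\{\sum_{j\le n}\xi_j\le\Lambda n\Big\}.
  \end{equation}

  \textit{Step~2:} We show that, on $\Gamma\cap\Gamma_1$, at least half of the $S_k$ are bounded.

  If $S_j\le2^i<2S_j$, then $Y^j=Y^{j,i}$ and $\zeta_{j,i}\le2\xi_jS_j^\theta$. Let $r\in J_k$. We use the first term of $\zeta_{j,i}$ for $j\ge k-1$ and the second for $j\le k-2$. Since $1-\alpha<\alpha$, both cases give
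  \begin{equation*}
    |Y^j_r-Y^j_t|\lesssim h_k^\alpha\,2^{-(1-\alpha)|j-k|}\,\xi_jS_j^\theta .
  \end{equation*}
  On $\Omega_R$ the drift contributes at most $Ch_k^\alpha$ to $|X_r-X_t|$. On $\Gamma$ we also have $X_t\le h_k^\alpha$, and thus
  \begin{equation*}
    S_k\lesssim1+\sum_{j\le n}2^{-(1-\alpha)|j-k|}\xi_jS_j^\theta,\qquad0\le k\le n .
  \end{equation*}
  We raise this to the power $1-\theta$, sum over $k$ and use Young's inequality:
  \begin{equation*}
    \sum_kS_k^{1-\theta}\le Cn+C\sum_j\xi_j^{1-\theta}\big(S_j^{1-\theta}\big)^\theta\le Cn+C'\sum_j\xi_j+\frac12\sum_jS_j^{1-\theta}.
  \end{equation*}
  Hence $\sum_kS_k^{1-\theta}\lesssim(1+\Lambda)n$ on $\Gamma\cap\Gamma_1$. It follows that there is $S=S(N)$ such that, on this event, at least $n/2$ indices $k<n$ satisfy $S_k\le S$. We call these indices \textit{regular}.

  \medskip
  \textit{Step~3:} We show that most regular indices require a large deviation of the noise.

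  Let $\psi\ge0$ be smooth, with support in $(\frac12,1)$ and integral one. For $k<n$ let $\psi_k:=h_k^{-1}\psi(\cdot/h_k)$ and
  \begin{equation*}
    U_k:=\int_{J_k}\psi_k(t-s)\sigma_s\dd B_s,\qquad V_k:=\int_{J_k}\psi_k(t-s)^2\sigma_s^2\dd s\lesssim m_kS_k^{1/\alpha-1}.
  \end{equation*}
  By \eqref{eq:Marchaud}, $\mathcal{D}\psi_k$ vanishes on $(0,h_{k+1}]$ and is at most $Ch_k^{-1-\alpha}$ on $[h_{k+1},h_k]$. For $s\ge h_k$ it satisfies $\mathcal{D}\psi_k(s)\le-|\ell'(s)|=-cs^{-1-\alpha}$. Furthermore, $(\ell*\psi_k)(t)\ge\ell(T)$, and by continuity
  \begin{equation*}
    \mu(x)+x_0\ell(T)\ge\tfrac12\bar\mu(0)-Cx\quad\text{for }x\in[0,R].
  \end{equation*}
  Inserting these bounds into \eqref{eq:dual}, we find constants $c_1,C_1>0$ such that
  \begin{equation}\label{eq:push}
    U_k\le C_1m_k-c_1\Big(1+\sum_{j<k}m_j\Big)\quad\text{on }\Omega_R .
  \end{equation}
  For regular $k$ we have $V_k\le C_2\min\{m_k,1\}$, with $C_2=C_2(N)$. Define
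  \begin{equation*}
    F_k:=\big\{U_k\le-c_1/2,\ V_k\le C_2n^{-1/2}\big\}\cup\big\{U_k\le-n^{1/4},\ V_k\le C_2\big\}\in\F_{t-h_{k+1}} .
  \end{equation*}
  The exponential martingale inequality gives $\P(F_k\,|\,\F_{t-h_k})\le2e^{-c_2\sqrt n}$, with $c_2=c_2(N)>0$.

  Let $n$ be large, and consider an outcome in $\Gamma\cap\Gamma_1$. If $k$ is regular and $m_k\le n^{-1/2}$, then \eqref{eq:push} shows that the first event in $F_k$ occurs. Among the regular $k$ with $m_k>n^{-1/2}$, all but the first $\lceil n/8\rceil$ satisfy $\sum_{j<k}m_j\ge\sqrt n/8$. For these,
  \begin{equation*}
    U_k\le C_1S-c_1\sqrt n/8\le-n^{1/4},
  \end{equation*}
  so the second event in $F_k$ occurs. In total at least $n/4$ of the events $F_k$ occur. Summing over the possible index sets and conditioning successively, we obtain, for large $n$,
  \begin{equation*}
    \P(\Gamma\cap\Gamma_1)\le2^n\big(2e^{-c_2\sqrt n}\big)^{n/4}\le2^{-Nn}.
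  \end{equation*}
  Together with \eqref{eq:xi}, this proves \eqref{eq:smallball}.

  \medskip
  \textit{Step~4:} We conclude.

  Let $t_0\in(0,T)$. Since $N$ in \eqref{eq:smallball} is arbitrary, $\sup_{t\in[t_0,T]}\E[X_t^{-q}\1_{\Omega_R}]<\infty$ for every $q>0$. Hence, almost surely on $\Omega_R$, $\int_{t_0}^TX_t^{-q}\dd t<\infty$ for all positive integers $q$. The paths of $X$ are H\"older continuous by Lemma~\ref{lem:moments}, so a zero in $[t_0,T]$ would make this integral infinite for large $q$. Letting $t_0\downarrow0$ and $R\uparrow\infty$ completes the proof.
\end{proof}

\end{document}
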